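\documentstyle[preprint,aps]{revtex}
\newcommand{\La}{{\cal L}}
\begin{document}
\title{Stability of the Single Vortex for Any Number of Trapped Weakly Interacting Bosons in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N$ trapped bosons with a weak contact repulsion $g$, the lowest interaction energy $E_N(L)$ at angular momentum $L$ is known exactly for $L\leq N$. We go beyond this range without a mean-field or large-$N$ approximation. For all $N\geq3$ and $L>N$ we prove that $E_N(L)\geq E_N(N)-s_NgN(L-N)$, where $s_N=\min\{3/20,\,1/10+4/(3N)\}$. The slope below $L=N$ is $-gN/4$, so the yrast line has a cusp of size at least $gN/10$ at the single vortex. It follows that the many-body vortex $\prod_i(z_i-z_c)$ is the unique ground state in a frame rotating at frequency $\Omega$ whenever $s_N<(1-\Omega)/gN<1/4$, with an explicit gap of order $gN$. The result extends to Gaussian, Coulomb and other repulsive potentials. Finally, for a family of longer-range interactions we find the yrast line exactly up to $L=rN$, where it reaches an $r$-fold vortex.
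\end{abstract}

A trapped Bose-Einstein condensate responds to rotation by forming quantized vortices \cite{exp,Cooper}. The simplest such state has one vortex at the center of the cloud and one unit of angular momentum per particle. A basic question is over what range of rotation frequencies it is the true ground state.

Wilkin, Gunn, and Smith \cite{WGS} formulated the weak-coupling problem, in which the interaction is diagonalized among the degenerate oscillator states of angular momentum $L$. The lowest energy as a function of $L$ is called the yrast line. Bertsch and Papenbrock \cite{BP} found numerically that it is straight for $2\leq L\leq N$, with elementary symmetric polynomials as wave functions. Smith and Wilkin \cite{SW} showed that these are exact eigenstates, and Bardek and Meljanac \cite{BM} confirmed that they are ground states for $L\leq6$. The statement for all $L\leq N$ was established in Refs.~\cite{PB,HV}, by Hussein and Vorov for a whole class of potentials. A short proof is given by Lewin and Seiringer \cite{LS}.

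These results fix the frequency at which the vortex appears. To know how long it survives, one needs a lower bound on the energy for every $L>N$, where no exact formula is available. This region has been studied numerically and in mean-field theory \cite{BR,KMP}, which gives the leading-order energy for large $N$ and $L\ll N^2$ \cite{LSY}. For the mean-field functional, G\'erard, Germain, and Thomann \cite{GGT} determined when the vortex is a local minimum. Schwinte \cite{Sch} proved that it is the global minimum on some interval of frequencies, by a method that gives no bound on the length of the interval. Here we obtain an explicit interval for the many-body problem itself, valid for every $N\geq3$.

We consider the Hamiltonian
\begin{equation}
H=\sum_{i=1}^N\left(-\frac12\nabla_i^2+\frac12{\bf r}_i^2\right)+\sum_{i<j}v(|{\bf r}_i-{\bf r}_j|),
\end{equation}
restricted to symmetric polynomials in $z_i=x_i+iy_i$ multiplied by $\exp(-\sum_i|z_i|^2/2)$. The Gaussian is omitted from now on. The monomials $z^n/\sqrt{n!}$ are orthonormal, $\partial_i=\partial/\partial z_i$ is the adjoint of $z_i$, and $L$ is the degree. The relative angular momentum of a pair,
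\begin{equation}
m_{ij}=\frac12(z_i-z_j)(\partial_i-\partial_j),
\end{equation}
takes even values on symmetric states. The projected interaction is $V=\sum_{i<j}c_{m_{ij}}$, where $c_m$ is the energy of a pair with relative angular momentum $m$. We begin with the contact interaction, $c_m=g\delta_{m0}$ with $g>0$.

Multiplication by $z_c=\sum_iz_i/N$ does not change the interaction energy. It is therefore enough to study {\em intrinsic} states, which satisfy $\sum_i\partial_i\psi=0$. We write their degree as $J=N+k$. On these states $\sum_{i<j}m_{ij}=NJ/2$, so that
\begin{equation}\label{split}
\frac Vg=\frac{N(N-2)}4-\frac{Nk}4+W,\qquad W=\sum_{i<j}w(m_{ij}),
\end{equation}
where $w(0)=0$ and $w(m)=m/2-1$ for even $m\geq2$. The known solution for $L\leq N$ \cite{HV,LS} follows because $W\geq0$, while $W$ annihilates the elementary symmetric polynomials in the variables $z_i-z_c$. The last of these is the vortex
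\begin{equation}
\Phi_N=\prod_{i=1}^N(z_i-z_c),\qquad k=0 .
\end{equation}

Let $\epsilon_N(k)$ be the lowest eigenvalue of $W/N$ on intrinsic states of degree $N+k$. Let $\gamma_N$ be its lowest eigenvalue on intrinsic states of degree $N$ orthogonal to $\Phi_N$, with $\gamma_3=\infty$ since there are no such states for $N=3$. We shall prove that, for all $N\geq3$ and $k\geq1$,
\begin{equation}\label{main}
\epsilon_N(k)\geq a_Nk,\qquad a_N=\max\left\{\frac1{10},\ \frac3{20}-\frac4{3N}\right\},\qquad \gamma_N\geq\frac1{20}.
\end{equation}

The first ingredient is the positivity of density fluctuations. This is the $G$ condition of Garrod and Percus \cite{GP}, which also underlies the numerical quantum Hall bootstrap \cite{boot}. We combine it with a minorant of the pair energy, in the spirit of linear programming bounds \cite{CE}. The additional point is to order the density operators so that the vortex loses almost nothing in the estimate.

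For $\alpha=\sqrt t\,e^{i\varphi}$ with $t>0$, define the one-particle operator
\begin{equation}
D(\alpha)=e^{\alpha z}e^{-\bar\alpha\partial}=\sum_{q=-\infty}^{\infty}e^{iq\varphi}d^{(q)},
\end{equation}
where $d^{(q)}$ changes the degree by $q$. In terms of Laguerre polynomials, the diagonal elements of $D$ are $\La_n(t)$, and the squared moduli of its elements are
\begin{equation}\label{T}
T_{ln}=T_{nl}=\frac{l!}{n!}\,t^{n-l}\left[\La_l^{(n-l)}(t)\right]^2,\qquad 0\leq l\leq n .
\end{equation}
We put $T_{-1,0}=0$. Since $e^{-t/2}D$ is unitary,
\begin{equation}\label{unit}
\sum_lT_{ln}=e^t,\qquad |\La_n(t)|\leq e^{t/2}.
\end{equation}

We have $D(\alpha)^\dagger=D(-\alpha)$. Thus, for $i\neq j$, the product $D_i^\dagger D_j$ is the operator $D(\sqrt2\alpha)$ acting on the coordinate $(z_j-z_i)/\sqrt2$. Averaging over $\varphi$ gives
\begin{equation}\label{Y}
\sum_{i\neq j}\La_{m_{ij}}(2t)=\sum_qY_q,\qquad Y_q=\sum_{i\neq j}d_i^{(q)\dagger}d_j^{(q)} .
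\end{equation}
At fixed degree only finitely many $q$ contribute. With $\rho_q=\sum_id_i^{(q)}$ and $n_i=z_i\partial_i$,
\begin{equation}
Y_q=\rho_q^\dagger\rho_q-\sum_iT_{n_i+q,\,n_i},
\end{equation}
where terms with a negative index vanish. Moreover $Y_q=Y_{-q}$, because $d^{(q)\dagger}=(-1)^qd^{(-q)}$ and operators of different particles commute. For any $0\leq\theta\leq1$ the sum in (\ref{Y}) can therefore be written as
\[
Y_0+2\theta Y_1+2(1-\theta)Y_{-1}+2\sum_{q\geq2}Y_{-q}.
\]
We drop $\rho_q^\dagger\rho_q\geq0$ for $q\neq0$ and use $\rho_0^2\geq2u\rho_0-u^2$ for real $u$. This yields
\begin{equation}\label{G}
\sum_{i\neq j}\La_{m_{ij}}(2t)\geq\sum_i\left[2u\La_{n_i}(t)-S_{n_i}\right]-u^2,
\end{equation}
where
\begin{equation}\label{S}
S_n=T_{nn}+2\theta T_{n+1,n}+2(1-\theta)T_{n-1,n}+2\sum_{l\leq n-2}T_{ln}\leq2e^t .
\end{equation}

Suppose now that constants $\kappa>0$ and $\beta$ satisfy
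\begin{eqnarray}
w(m)&\geq&\kappa\left[(2t-t^2)(m-1)-(1-t)^2+\La_m(2t)\right],\qquad m=0,2,4,\ldots,\label{c1}\\
2u\La_n(t)-S_n&\geq&2u(1-t)-S_1-\beta(n-1),\qquad n=0,1,2,\ldots.\label{c2}
\end{eqnarray}
Both sides of (\ref{c1}) vanish at $m=0$ and $m=2$, and (\ref{c2}) is an identity at $n=1$. We sum (\ref{c1}) over $i\neq j$ and insert (\ref{G}) and (\ref{c2}). On intrinsic states $\sum_{i\neq j}(m_{ij}-1)=N(k+1)$ and $\sum_i(n_i-1)=k$. The result is
\begin{equation}\label{master}
\frac{2N}{\kappa}\,\epsilon_N(k)\geq N\left[(2t-t^2)k+1-S_1\right]-\beta k-\left[u-(1-t)N\right]^2 .
\end{equation}
We apply this inequality twice.

The first choice, suited to large $N$, is
\[
t=1,\quad\theta=1,\quad\kappa=\frac3{10},\quad u=\frac{29}{12},\quad\beta=\frac{17}6 .
\]
Condition (\ref{c1}) holds for $m=4,6$ because $\La_4(2)=1/3$ and $\La_6(2)=37/45$. For $m\geq8$ it follows from (\ref{unit}), since $w(m)-0.3(m-1)\geq0.9>0.3e$. From (\ref{T}) and (\ref{S}) we find
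\begin{equation}
\begin{array}{c|cccccc}
n&0&1&2&3&4&5\\ \hline
\La_n(1)&1&0&-1/2&-2/3&-5/8&-7/15\\
S_n&3&1&17/12&17/8&\leq2e&\leq2e
\end{array}
\end{equation}
Thus (\ref{c2}) holds for $n\leq5$, with equality for $n\leq2$. For $n\geq6$ its left side is at least $-29\sqrt e/6-2e>-14$, while its right side is below $-15$.

With this ordering $S_1=1$, so the constant of order $N$ in (\ref{master}) cancels. Since $17/6+(29/12)^2<8.68$, we obtain, for $k\geq1$,
\begin{equation}\label{large}
\epsilon_N(k)\geq\frac3{20}\left[k-\frac{17k/6+(29/12)^2}{N}\right]\geq\left(\frac3{20}-\frac4{3N}\right)k .
\end{equation}
This proves the first inequality in (\ref{main}) for $N\geq27$.

The second choice, for $N\geq5$, is
\[
t=\frac45,\quad\theta=\frac12,\quad\kappa=\frac38,\quad u=\frac{N-1}5,\quad\beta=0.96u+0.105 .
\]
The bracket in (\ref{c1}) is now $0.96m-1+\La_m(8/5)$. For $m=4,6,8,10$ it is at most $2.663$, $5.302$, $7.323$, $8.905$. These numbers lie below the corresponding values $8/3$, $16/3$, $8$, $32/3$ of $w(m)/\kappa$. For $m\geq12$ it is enough to use $\La_m(8/5)\leq e^{4/5}<2.23$.

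Here $S_1=1.416$ exactly, and (\ref{c2}) becomes
\begin{equation}\label{c2b}
2uh_n\geq S_n-1.416-0.105(n-1),\qquad h_n=\La_n(4/5)-0.2+0.48(n-1).
\end{equation}
Evaluating the polynomials in (\ref{T}), and using $2e^{4/5}<4.46$ in the last two columns, gives
\begin{equation}
\begin{array}{c|cccccccc}
n&0&1&2&3&4&5&6&7\\ \hline
h_n\geq&0.32&0&0&0.234&0.635&1.149&1.733&2.355\\
S_n\leq&1.8&1.416&1.521&1.737&1.913&2.013&4.46&4.46
\end{array}
\end{equation}
Since $2u\geq1.6$, each column satisfies (\ref{c2b}). For $n\geq8$, relation (\ref{unit}) gives $h_n\geq1.66$. The left side of (\ref{c2b}) then exceeds $2.6$, and the right side is below $2.4$.

The right side of (\ref{master}) now equals $N(0.768k-0.416)+0.087k-0.04$. Hence
\begin{equation}\label{small}
\epsilon_N(k)\geq0.144k-0.078,\qquad N\geq5,\quad k\geq1 .
\end{equation}
In particular, $\epsilon_N(k)\geq k/10$ for $k\geq2$, and $\epsilon_N(2)\geq0.21$.

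It remains to treat $N=3,4$, the case $k=1$ with $N\leq26$, and $\gamma_N$. We do this by removing one particle at a time. A similar induction was used by Carlen, Carvalho, and Loss for the gap of the Kac model \cite{CCL}.

For $N=3$, let $Y=(z_1-z_2)/\sqrt2$ and $X=(2z_3-z_1-z_2)/\sqrt6$. Intrinsic states are polynomials in $X^2+Y^2$ and $X^3-3XY^2$, and $m_{12}$ is the power of $Y$. For $k=1$ and $k=2$ the only states are $(X^2+Y^2)^2$ and $X^5-2X^3Y^2-3XY^4$. Their weights at $m_{12}=4$ give
\begin{equation}
\epsilon_3(1)=\frac38,\qquad\epsilon_3(2)=\frac9{16}.
\end{equation}
Also, $V\geq0$ in (\ref{split}) implies $\epsilon_3(k)\geq(k-1)/4$. Together these show that $\epsilon_3(k)\geq k/6$ for every $k$.

For $N\geq4$, expand a normalized intrinsic state of degree $N+k$ as
\begin{equation}\label{exp}
\psi=\sum_n\sqrt{\pi_n}\,\frac{X^n}{\sqrt{n!}}\,\phi_n(z_1,\ldots,z_{N-1}),\qquad X=\sqrt{\frac N{N-1}}\,(z_N-z_c).
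\end{equation}
The $\pi_n$ are probabilities. Each $\phi_n$ is a normalized intrinsic state of $N-1$ bosons, of degree $(N-1)+(k+1-n)$. On $\psi$ the operator $X\partial_X$ acts as $N(z_N-z_c)\partial_N/(N-1)$. Averaging over the choice of the removed particle therefore gives
\begin{equation}\label{mean}
\sum_nn\pi_n=\frac{N+k}{N-1}.
\end{equation}
All pairs have the same expectation value of $w$, so
\begin{equation}\label{rec}
\frac{\langle W\rangle_\psi}N=\frac{N-1}{N-2}\sum_n\pi_n\frac{\langle W\rangle_{\phi_n}}{N-1}.
\end{equation}
For $N=4$, the three-particle bound and (\ref{mean}) yield
\begin{equation}\label{four}
\epsilon_4(k)\geq\frac14\left(k+1-\frac{4+k}3\right)=\frac{2k-1}{12},
\end{equation}
which is at least $k/10$ for $k\geq2$.

To handle $k=0$ and $k=1$, define
\begin{equation}
b_N=\min\left\{\gamma_N,\ \frac{\epsilon_N(1)}2,\ \frac{\epsilon_N(2)}3\right\},\qquad b_3=\frac3{16}.
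\end{equation}
If $\Pi_N$ is the projector onto $\Phi_N$, then $W/N\geq b_N(k+1-\Pi_N)$ on all intrinsic states with $k\leq2$. For negative $k$ this follows from $W\geq0$. When $k=0$ or $1$, the corresponding inequality for $N-1$ particles applies to every $\phi_n$ in (\ref{rec}). Using (\ref{mean}), we get
\begin{equation}\label{rank}
\frac{\langle W\rangle_\psi}N\geq b_{N-1}\left[k+1-\frac{N-1}{N-2}\,|\langle\chi_k|\psi\rangle|^2\right],
\end{equation}
where $\chi_k$ is the normalized vector proportional to $X^{k+1}\Phi_{N-1}$. For $k=0$ the negative term vanishes on a subspace of codimension at most one. The min-max principle then gives
\begin{equation}\label{gam}
\gamma_N\geq b_{N-1}.
\end{equation}

For $k=1$ we need to bound the overlap. Let $P$ exchange particles $N-1$ and $N$. The vector $\chi_1$ is symmetric in the first $N-1$ particles, so every normalized symmetric $\psi$ obeys
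\begin{equation}\label{ov}
|\langle\chi_1|\psi\rangle|^2\leq\frac{1+(N-1)\langle\chi_1|P\chi_1\rangle}N .
\end{equation}
Expand $\Phi_{N-1}$ as in (\ref{exp}), calling the coordinate $Y$ and the probabilities $p_n$. Then $p_0=0$, because $Y$ divides $\Phi_{N-1}$. Relation (\ref{mean}) for $N-1$ particles gives $\sum_n(n-1)p_n=1/(N-2)$.

With $\eta=1/(N-1)\leq1/3$, the exchange acts as the reflection
\[
X\to-\eta X+\sqrt{1-\eta^2}\,Y,\qquad Y\to\sqrt{1-\eta^2}\,X+\eta Y .
\]
It leaves unchanged the coefficient functions of the other $N-2$ particles, which are orthogonal because their degrees differ. Hence $\langle\chi_1|P\chi_1\rangle=\sum_np_nR_n$, where $R_n$ is the expectation value of the reflection in the state $X^2Y^n$. Direct expansion gives
\begin{equation}
R_1=-2\eta+3\eta^3,\qquad R_2=1-6\eta^2+6\eta^4 .
\end{equation}
For $\eta\leq1/3$ we have $R_2>R_1$ and $2R_2-R_1\geq1$. Since $R_n\leq1$, it follows that $R_n\leq R_1+(n-1)(R_2-R_1)$ for all $n\geq1$. Therefore
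\begin{equation}
1+(N-1)\langle\chi_1|P\chi_1\rangle\leq1+\frac1\eta\left[R_1+\frac{\eta}{1-\eta}(R_2-R_1)\right]=3\eta-6\eta^3\leq3\eta .
\end{equation}
Inserting this into (\ref{ov}) and (\ref{rank}), and recalling (\ref{gam}), we arrive at the recursion
\begin{equation}\label{brec}
b_N\geq\min\left\{b_{N-1}\left[1-\frac3{2N(N-2)}\right],\ \frac{\epsilon_N(2)}3\right\}.
\end{equation}

Relations (\ref{four}) and (\ref{small}) now give $b_4\geq1/12$ and $b_5\geq0.07$. For $6\leq N\leq26$ they give
\begin{equation}
b_N\geq0.07\left[1-\sum_{j=6}^{26}\frac3{2j(j-2)}\right]=0.07\left[1-\frac34\left(\frac14+\frac15-\frac1{25}-\frac1{26}\right)\right]>\frac1{20}.
\end{equation}
Thus $\epsilon_N(1)\geq2b_N>1/10$ for $3\leq N\leq26$. For $N\geq27$, relations (\ref{large}) and (\ref{gam}) preserve $b_N\geq1/20$ by induction. Since $\gamma_N\geq b_N$, the proof of (\ref{main}) is complete.

We now draw the consequences. The yrast energy $E_N(L)$ is the minimum of the intrinsic energies over $J\leq L$. From (\ref{split}) and (\ref{main}), for all $N\geq3$ and $L\geq N$,
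\begin{equation}\label{yrast}
\frac{E_N(L)}g\geq\frac{N(N-2)}4-s_NN(L-N),\qquad s_N=\frac14-a_N=\min\left\{\frac3{20},\ \frac1{10}+\frac4{3N}\right\},
\end{equation}
with equality at $L=N$. Even the convex hull of the yrast line therefore changes its slope at the vortex by at least $gN/10$.

In a frame rotating at frequency $\Omega$ the Hamiltonian is $(1-\Omega)L+V$, up to a constant. Put $x=(1-\Omega)/gN$. The energy of $z_c^p\psi$, with $\psi$ intrinsic, exceeds that of $\Phi_N$ by
\begin{equation}
gN\left[\left(x-\frac14\right)k+xp+\frac{\langle W\rangle_\psi}N\right].
\end{equation}
Considering $k<0$, $k>0$ and $k=0$ in turn, we conclude that $\Phi_N$ {\em is the unique ground state for}
\begin{equation}\label{window}
1-\frac{gN}4<\Omega<1-s_NgN,
\end{equation}
{\em and that the gap above it is at least}
\begin{equation}
gN\min\left\{\frac14-x,\ x-s_N,\ \frac1{20}\right\}.
\end{equation}

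The lower end of (\ref{window}) is exact, since the nonrotating state has lower energy for $x>1/4$. We do not claim that the upper end is optimal, but it cannot be improved by much. For $N=3$ the state $\prod_{i<j}(z_i-z_j)^2$ lies below the vortex when $x<1/12$. The width $1/10$ in $x$ therefore cannot be replaced, uniformly in $N$, by anything larger than $1/6$. For large $N$ our width tends to $3/20$. The mean-field vortex is a local minimum precisely on $5/64<x<1/4$ \cite{GGT}, and (\ref{window}) covers $87\%$ of that interval in the limit. The parameter used in Refs.~\cite{GGT,Sch} is $\mu=2x$.

The same estimate applies to other potentials. For general $c_m$ define
\begin{equation}
\lambda=\inf_{m=4,6,\ldots}\frac{c_m-c_0+(c_0-c_2)m/2}{m/2-1}.
\end{equation}
Nonnegativity of the numerators is the condition under which Hussein and Vorov \cite{HV} solved the case $L\leq N$. If the $c_m$ are bounded, $c_0>c_2$, and all numerators are strictly positive, then $0<\lambda\leq c_0-c_2$. On intrinsic states
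\begin{equation}
V\geq c_0{N\choose2}-\frac{c_0-c_2}4NJ+\lambda W,
\end{equation}
with equality on $\Phi_N$. By (\ref{main}), the cusp is at least $\lambda a_NN$, and $\Phi_N$ is the unique ground state for
\begin{equation}
\frac{c_0-c_2}4-\lambda a_N<\frac{1-\Omega}N<\frac{c_0-c_2}4 .
\end{equation}
When the sequence $c_0,c_2,c_4,\ldots$ is convex, the infimum is attained at $m=4$, and $\lambda=c_0-2c_2+c_4$. The Gaussian $v=e^{-\sigma r^2/2}$ has $c_m=(1+\sigma)^{-m-1}$, which is strictly convex and decreasing. The result thus covers positive superpositions of Gaussians with finite $c_0$, including $v=r^{-s}$ for $0<s<2$.

Finally, the expansion (\ref{exp}) also yields an exactly solvable yrast line beyond $L=N$. Take $c_m=\max\{2r-m,0\}$ with an integer $r\geq1$, so that $r=1$ is the contact interaction. On intrinsic states
\begin{equation}\label{rV}
V=rN(N-1)-\frac{NJ}2+\sum_{i<j}\max\{m_{ij}-2r,0\}.
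\end{equation}
For $N\geq3$, every $L$ with $2\leq L\leq rN$ is a sum of at most $r$ integers between $2$ and $N$. The product of the corresponding elementary symmetric polynomials in the $z_i-z_c$ has degree at most $r$ in each of these variables. It is annihilated by $(\partial_i-\partial_j)^{2r+1}$, and hence by the last term of (\ref{rV}). It follows that
\begin{equation}
E_N(L)=rN(N-1)-\frac{NL}2,\qquad2\leq L\leq rN .
\end{equation}

Conversely, an intrinsic state with all $m_{ij}\leq2r$ has $J\leq rN$. This is clear for $N=2$. For $N\geq3$, suppose that $J\geq rN$. By induction, every term of (\ref{exp}) has $n\geq J-r(N-1)$. By symmetry, $\psi$ is then divisible by $\Phi_N^{\,J-r(N-1)}$, and comparing degrees forces $J=rN$ and $\psi\propto\Phi_N^r$. Divisibility arguments of this kind are standard for star configurations of points \cite{BH}. The straight segment therefore ends at $L=rN$, where the $r$-fold vortex $\prod_i(z_i-z_c)^r$ is the unique yrast state.

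In conclusion, we have bounded the yrast line of weakly interacting trapped bosons from below for all $L>N$ and all $N\geq3$. The bound is exact at the single vortex and shows that the line has a cusp of order $N$ there. The many-body vortex is consequently a nondegenerate, gapped ground state on the explicit interval (\ref{window}), and an analogous interval exists for a broad class of repulsive potentials. For the interactions (\ref{rV}) we have found the yrast line exactly up to the $r$-fold vortex. The exact frequency at which the single vortex gives way at finite $N$ is not determined by our estimates.

\end{document}
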